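\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\newcommand{\chis}[1]{\chi_{\mathrm{st}}'(#1)}

\title{Star edge coloring of outerplanar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bezegov\'a, Lu\v{z}ar, Mockov\v{c}iakov\'a, Sot\'ak and \v{S}krekovski conjectured that outerplanar graphs with maximum degree $\Delta\ge3$ have star chromatic index at most $\lfloor 3\Delta/2\rfloor+1$. We prove this for all $\Delta\ge224$, and show that the bound is attained for every sufficiently large $\Delta$. For all $\Delta\ge6$ we prove the bound $\lceil 3\Delta/2\rceil+2$. The best previous bound was $\lfloor 3\Delta/2\rfloor+5$.
\end{abstract}

\section{Introduction}

A proper edge coloring is a \textit{star edge coloring} if no path or cycle with four edges is bichromatic. The \textit{star chromatic index} $\chis{G}$ is the least number of colors in such a coloring of $G$. The notion is due to Liu and Deng~\cite{LD}; see~\cite{DMS} for general bounds and~\cite{LS} for a survey. Bezegov\'a et al.~\cite{BLMSS} found the optimal bound for trees.

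\begin{theorem}[Bezegov\'a, Lu\v{z}ar, Mockov\v{c}iakov\'a, Sot\'ak, \v{S}krekovski]\label{thm:trees}
Every forest $F$ with maximum degree at most $\Delta$ satisfies $\chis{F}\le\lfloor 3\Delta/2\rfloor$.
\end{theorem}

From it they deduced the bound $\lfloor 3\Delta/2\rfloor+12$ for outerplanar graphs. They also posed the following conjecture and proved it for $\Delta=3$.

\begin{conjecture}[Bezegov\'a, Lu\v{z}ar, Mockov\v{c}iakov\'a, Sot\'ak, \v{S}krekovski]\label{conj}
Every outerplanar graph $G$ with maximum degree $\Delta\ge3$ satisfies $\chis{G}\le\lfloor 3\Delta/2\rfloor+1$.
\end{conjecture}

Wang, Wang and Wang~\cite{WWW} lowered the constant $12$ to $5$, which is the best general result that we know of. Some classes of $2$-connected outerplanar graphs are treated in~\cite{DYZC}, and the case of cacti was settled in~\cite{OVY}.

\begin{theorem}[Omoomi, Vahid Dastjerdi, Yektaeian]\label{thm:cactus}
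Every cactus $G$ with maximum degree $\Delta$ satisfies $\chis{G}\le\lfloor 3\Delta/2\rfloor+1$. For every odd $\Delta\ge3$, some cactus attains this bound.
\end{theorem}

We prove Conjecture~\ref{conj} for all even $\Delta\ge74$ and all odd $\Delta\ge225$ (Theorem~\ref{thm:main}). We also show that its bound is attained for large even $\Delta$ (Theorem~\ref{thm:lower}). Hence, for all sufficiently large $\Delta$, the largest star chromatic index of an outerplanar graph with maximum degree $\Delta$ is exactly $\lfloor 3\Delta/2\rfloor+1$. We do not settle the finitely many remaining cases of the conjecture, but we prove the bound $\lceil 3\Delta/2\rceil+2$ for every $\Delta\ge6$ (Theorem~\ref{thm:general}).

Several ingredients come from earlier work. The vertex ordering in Section~2 underlies the decomposition of Guan and Zhu~\cite{GZ} of an outerplanar graph into a forest and a subcubic graph. Coloring a forest and the remaining edges from separate palettes is the method of~\cite{BLMSS,WWW}. Orientations of the pairs of colors at a vertex are implicit in the proof of Theorem~\ref{thm:trees} and are used in~\cite{ORV}. The parity rule from which Lemma~\ref{lem:orient} starts appears in~\cite{OVY}.

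All graphs are finite and simple. A color \textit{appears} at a vertex if some incident edge has that color. We write $A(x)$ for a set of colors that do not appear at $x$, and we call $s(x,y)=|A(x)\cap A(y)|$ the \textit{overlap} of $x$ and $y$.

\section{Outerplanar graphs}

We begin with a local description of star edge colorings.

\begin{lemma}\label{lem:local}
An edge coloring $c$ is a star edge coloring if, for every two distinct edges $vx$ and $vy$,
\begin{equation}\label{star}
c(vx)\in A(y)\quad\text{or}\quad c(vy)\in A(x).\tag{$*$}
\end{equation}
The converse holds when each $A(x)$ consists of all the colors not appearing at~$x$.
\end{lemma}

\begin{proof}
Condition~\eqref{star} fails if $c(vx)=c(vy)$, and it fails for the two middle edges of a bichromatic path or cycle $x'xvyy'$. Conversely, if $c$ is proper, $c(xx')=c(vy)$ and $c(yy')=c(vx)$, then $x'xvyy'$ is a bichromatic path or cycle with four edges.
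\end{proof}

Let $G$ be outerplanar. Draw it without crossings inside a circle, with its vertices on the circle. Insert two new consecutive vertices $v_1,v_2$, and complete the drawing to a triangulated polygon $G^+$. We call the edges of $G$ \textit{real}. Starting from the side $v_1v_2$ and adding one triangle at a time, we order the vertices so that every $z\ne v_1,v_2$ has exactly two earlier neighbors $p_1(z)$ and $p_2(z)$ in $G^+$. These two are adjacent, and we take $p_1(z)$ to be the earlier one. We call $z$ the \textit{apex} of the edge $p_1(z)p_2(z)$. Each edge has at most one apex.

We say that $z$ is a \textit{child} of $p_1(z)$ and an \textit{anchor} of $p_2(z)$. We also regard $v_2$ as an anchor of $v_1$. Any other anchor of a vertex $w$ is the apex of $wp_1(w)$ or of $wp_2(w)$, so $w$ has at most two anchors. If $z$ is a child of $w$, then $p_2(z)$ is a later neighbor of $w$. Consequently, the later neighbors of $w$ split into at most two sequences $z_0,z_1,\dots,z_l$, in which $z_0$ is an anchor of $w$ and $z_j$ is the apex of $wz_{j-1}$ for $j\ge1$. These are the \textit{fans} of $w$. A child $z$ of $w$ is \textit{real} if $wz$ is real.

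\begin{theorem}\label{thm:general}
Let $\Delta\ge6$ and let $G$ be an outerplanar graph with maximum degree at most $\Delta$. Then
$$\chis{G}\le\bigg\lceil\frac32\Delta\bigg\rceil+2\,.$$
\end{theorem}

\begin{proof}
We first split $E(G)$ into sets $F$ and $H$ so that each vertex has at most one edge to earlier vertices in each set. We treat the vertices $w$ in order, and distribute the real edges joining the children of $w$ to their earlier neighbors. When $w$ is reached, only its edges to earlier vertices and to anchors have been distributed, so it has at most three edges in each set. Put edges from $w$ to its real children into $H$ until $w$ has three edges in $H$ or none remain, and put the rest into $F$. For each child $z$ of $w$, put $zp_2(z)$, if it is real, into a set not containing $wz$.

Then $H$ has maximum degree at most $3$, and $F$ is a forest with maximum degree at most $\max\{3,\Delta-3\}=\Delta-3$. We color $F$ by Theorem~\ref{thm:trees}. Since $\lfloor 3(\Delta-3)/2\rfloor+7=\lceil 3\Delta/2\rceil+2$, we may use seven new colors on $H$.

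Add pendent edges to $H$ so that every vertex of $G^+$ has exactly three edges in $H$. At a vertex $x$, consider the partial map $xy\mapsto xz$, defined when $z$ is the apex of $xy$ and both edges lie in $H$. It is injective, and it has no cycle because $z$ is later than $y$. So it extends to a cyclic permutation $\pi_x$ of the three $H$-edges at $x$. For each $xy\in E(G^+)$ we choose an $H$-edge $e(x,y)\ne xy$ at $x$ so that
\begin{itemize}
\item $e(x,y)=\pi_x(xy)$ if $xy\in H$;
\item $e(x,y)=xz$ if $z$ is the apex of $xy$ and $xz\in H$.
\end{itemize}
We go through the vertices in order and give the $H$-edges at each vertex $x$ three distinct colors, forming a set $S(x)$. For all treated $x,y$ adjacent in $G^+$, we maintain that
\begin{equation}\label{eq:H}
c(e(x,y))\notin S(y),\qquad\text{and}\qquad S(x)\cap S(y)=\emptyset\ \text{ if }xy\in F.
\end{equation}
Start with disjoint $S(v_1)$ and $S(v_2)$. For a later vertex $z$, name its earlier neighbors $f$ and $g$ so that $zf\notin H$ and $zg\notin F$. Choose a color $t\notin S(f)\cup S(g)$. At least three of the seven colors lie outside $S(f)\cup\{c(e(g,z))\}$, and $t$ is among them. If $zg\in H$, then $zg=e(g,f)$ and $zg\ne e(g,z)$, so $c(zg)$ is among them too. Let $S(z)$ consist of three such colors, including $t$, and including $c(zg)$ if $zg\in H$. Color the remaining $H$-edges at $z$ so that $e(z,g)$ receives $t$. This preserves~\eqref{eq:H}.

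It remains to check~\eqref{star}, with $A(x)$ the set of all colors not appearing at $x$. Of two $H$-edges at $v$, one is the image of the other under $\pi_v$, so the first part of~\eqref{eq:H} applies. For an $H$-edge and an $F$-edge, the second part applies. For two $F$-edges, \eqref{star} holds because $F$ is star edge colored from its own palette.
\end{proof}

\section{Outerplanar graphs with large maximum degree}

We first show that the conjectured bound cannot be lowered when $\Delta$ is large. By Theorem~\ref{thm:cactus}, only even $\Delta$ needs attention.

\begin{theorem}\label{thm:lower}
For every sufficiently large $k$ there is an outerplanar graph $G$ with maximum degree $2k$ and $\chis{G}\ge3k+1$.
\end{theorem}

\begin{proof}
Join a vertex $u$ to all vertices of a path $w_1\dots w_{2k}$. For $2\le j\le 2k-1$, join $w_j$ to all vertices of its own new path on $2k-3$ vertices. Finally, add pendent edges to raise the degrees of all these vertices to $2k$. The resulting graph $G$ is outerplanar. Suppose that it has a star edge coloring $c$ with $3k$ colors, and let $A(x)$ be the set of all colors not appearing at $x$. Below, $O(1)$ denotes a quantity bounded independently of $k$.

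Call a pair $\{x,y\}$ of neighbors of $v$ \textit{double at $v$} if both alternatives of~\eqref{star} hold. Let $v\in\{u,w_2,\dots,w_{2k-1}\}$. Each of the $2k$ neighbors of $v$ misses exactly $k$ colors, so~\eqref{star} gives
\begin{equation}\label{eq:budget}
\sum_{x\in N(v)}s(v,x)+\#\{\text{double pairs at }v\}=2k^2-\binom{2k}{2}=k.
\end{equation}
We use two facts about a triangle $vxy$. If $c(xy)$ appears at $v$, then $\{x,y\}$ is double at $v$, by~\eqref{star} at $x$ and at $y$. If none of the three edge colors appears at the opposite vertex, then there is a double pair at all three corners.

Let $x_1\dots x_r$ be a path in $N(v)$. Put $a_i=s(v,x_i)$, and let $t_i$ be $1$ if $\{x_i,x_{i+1}\}$ is double at $v$ and $0$ otherwise. For $1<i<r$ we have
\begin{equation}\label{eq:cover}
a_{i-1}+a_{i+1}+t_{i-1}+t_i\ge1.
\end{equation}
Indeed, by~\eqref{star} and symmetry we may assume $c(x_ix_{i+1})\in A(x_{i-1})$. If this color lies in $A(v)$, then $a_{i-1}\ge1$, and otherwise $t_i=1$. Summing~\eqref{eq:cover}, we see that the path contributes at least $(r-2)/2$ to~\eqref{eq:budget}.

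From now on, $a_i$ and $t_i$ refer to $v=u$ and the path $w_1\dots w_{2k}$. By~\eqref{eq:budget}, the left sides of~\eqref{eq:cover} sum to at most $2k$. So equality holds in~\eqref{eq:cover} for all but at most two $i$, and every $a_i$ is at most $3$. Moreover, at most one double pair at $u$ is not of the form $\{w_i,w_{i+1}\}$.

Let $T_j$ be the triangle $uw_jw_{j+1}$ and put $b_j=s(w_j,w_{j+1})$. For $2\le j\le2k-1$, the path attached to $w_j$ contributes at least $k-2$ to~\eqref{eq:budget} at $w_j$. Therefore
\begin{equation}\label{eq:two}
a_j+b_{j-1}+b_j+\#\{\text{double pairs at $w_j$ inside $T_{j-1}$ or $T_j$}\}\le2.
\end{equation}
Let $g_j$ be $2b_j$ plus the number of double pairs at $w_j$ or $w_{j+1}$ inside $T_j$. Summing~\eqref{eq:two} yields
\begin{equation}\label{eq:avg}
\sum_{j=2}^{2k-2}(a_j+g_j)\le4k.
\end{equation}
If $t_j=0$, then some edge color of $T_j$ appears at the opposite vertex, which cannot be $u$. Thus $g_j\ge2b_j+1$. If in addition $a_j=a_{j+1}=0$, then $g_j\ge3$, since the three $k$-sets $A(u),A(w_j),A(w_{j+1})$ all avoid that color and so are not pairwise disjoint. If $t_j=1$ and $a_j=a_{j+1}=0$, then $g_j\ge2$: either $b_j\ge1$, or the three sets partition the colors and all three corners are double.

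We consider two kinds of \textit{blocks} of indices in $\{2,\dots,2k-2\}$.
\begin{itemize}
\item $\{j,j+1\}$ is a \textit{short} block if $t_j=1$, $t_{j-1}=t_{j+1}=0$, and $a_{j-1}=\dots=a_{j+2}=0$.
\item $\{j-1,j,j+1,j+2\}$ is a \textit{long} block if $a_j=a_{j+1}=1$, $a_{j-2}=a_{j-1}=a_{j+2}=a_{j+3}=0$, and $t_{j-2}=\dots=t_{j+2}=0$.
\end{itemize}
Distinct blocks are disjoint. Where equality holds in~\eqref{eq:cover} at all nearby indices, $t_j=1$ forces a short block. Likewise, $a_j=1$ forces exactly one of $a_{j-1},a_{j+1}$ to be $1$ and gives a long block containing $j-1$ and $j+1$. Hence the blocks cover all but $O(1)$ indices.

The sum of $a_i+g_i$ is at least $2+3=5$ over a short block, and at least $2+(1+1+1+3)=8$ over a long block. By~\eqref{eq:avg}, there are $O(1)$ short blocks, and all but $O(1)$ long blocks have sum exactly $8$. In particular, there are $O(1)$ double pairs at $u$. Call a long block \textit{good} if its sum is $8$ and none of its vertices $w_i$ is in a double pair at $u$. In a good block $b_{j-1}=b_j=b_{j+1}=0$. The set $Z$ of indices outside good blocks has size $O(1)$.

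Define a matrix $M$ by $M(i,h)=1$ if $c(uw_h)\in A(w_i)$, and $M(i,h)=0$ otherwise. Its diagonal is zero, and $M(i,h)+M(h,i)=1$ for $i\ne h$ unless $\{w_i,w_h\}$ is double at $u$. Row $i$ has $k-a_i$ ones. Thus rows $i$ and $i+1$ agree in at most $2b_i+a_i+a_{i+1}=O(1)$ columns, and in exactly $a_i+a_{i+1}$ columns if $b_i=0$. It follows that consecutive columns also agree in only $O(1)$ rows.

Consider a good block $\{j-1,j,j+1,j+2\}$. Rows $j-1$ and $j$ agree in exactly one column, which must be $j-1$ or $j$. Hence columns $j-1$ and $j$ differ in every row outside $\{j-1,j\}$. The same holds for $j+1$ and $j+2$. Rows $j$ and $j+1$ agree in exactly one column $d(j)\notin\{j,j+1\}$. We claim that $d(j)\in Z$.

If $d(j)$ were in another good block, the two rows would also agree in the column paired with $d(j)$ in that block. Suppose that $d(j)=j-1$. As $b_j=0$, we have $M(j,j-1)=M(j+1,j-1)=0$. Then $M(j+1,j)=1$, and so $M(j,j+1)=0$. Now both $c(uw_{j-1})$ and $c(uw_{j+1})$ appear at $w_j$, which gives two double pairs at $w_j$. Since $a_j=1$, this contradicts~\eqref{eq:two}. The case $d(j)=j+2$ is symmetric, and the claim follows.

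Fix $h\in Z$, and let $h'$ be a nearest index in a good block. As $|h-h'|\le|Z|$, column $h$ equals column $h'$ or its complement in all but $O(1)$ rows. By the claim, $M(j,h')\ne M(j+1,h')$ for every good block not containing $h'$. So $d(j)=h$ for only $O(1)$ good blocks. Hence there are $O(1)$ good blocks in total. But there are $k/2-O(1)$ of them, a contradiction for large $k$.
\end{proof}

For the upper bound we need an orientation with prescribed bounds on the in-degrees, in which consecutive in-neighborhoods are nearly complementary.

\begin{lemma}\label{lem:orient}
Let $q\ge6$ and $\sigma\le7$. Let $K$ be a set of $2q$ colors with loads $\lambda(\gamma)\in\{0,\dots,\sigma\}$ of total at most $8q-14-\sigma$, and let $B,B'$ be sets of colors. Then there are an enumeration $\gamma_1,\dots,\gamma_{2q}$ of $K$ and an orientation of the complete multipartite graph with parts $K_i=\{\gamma_{2i-1},\gamma_{2i}\}$ with the following properties. Here $\ell_i$ is the larger load in $K_i$, and $D_a$ is the set of in-neighbors of $\gamma_a$.
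\begin{itemize}
\item[$(a)$] If $\gamma_a\in K_i$, then $|D_a|+\ell_i\le q+3$, and $|D_a|+\ell_i\le q+2$ if $i=q$.
\item[$(b)$] If $\gamma_a\in K_i$ and $\gamma_{a+1}\in K_{i'}$, then $|D_a\cup D_{a+1}|+\max\{\ell_i,\ell_{i'}\}\ge2q-2$.
\item[$(c)$] $|D_1\setminus B|\ge(2q-5-|B|)/2$ and $|D_{2q}\setminus B'|\ge(2q-5-|B'|)/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Sort $K$ by load and cut it into consecutive pairs. The load differences within the pairs sum to at most $\sigma$, so $\sum\ell_i\le4q-7$. Number the pairs so that $\ell_q$ is the smallest value and $\ell_1$ the second smallest. Put $\omega_i=\ell_i$ for $i<q$, and $\omega_q=\ell_q+1$. Then $\sum\omega_i\le4q-6$ and $\omega_1,\omega_q\le4$.

We select one color from each of $K_2,\dots,K_{q-1}$. In the pairs consisting of a color of $B\setminus B'$ and a color of $B'\setminus B$, we select these two kinds alternately. In any other pair, we select a color that lies in $B$ only if its partner does, and lies in $B'$ only if its partner does. The selected set $T$ satisfies $|T\setminus B|\ge(2q-4-|B|-1)/2$, and similarly for $B'$. Enumerate $K$ so that the selected colors have odd indices.

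For $a<b$ with $\gamma_a,\gamma_b$ in different pairs, orient $\gamma_a\to\gamma_b$ if $b-a$ is odd, and $\gamma_b\to\gamma_a$ otherwise. Each color now has exactly one in-neighbor in every other pair. The in-neighborhoods of $\gamma_a$ and $\gamma_{a+1}$ are disjoint, and those of $\gamma_1$ and $\gamma_{2q}$ contain $T$.

Give each index $j$ with $\omega_j<4$ the capacity $4-\omega_j$. For each $i$ with $\omega_i>4$ we choose a set $J_i$ of $\omega_i-4\le3$ such indices, using no index more often than its capacity. This can be done greedily. Indeed, before each choice the unused capacity is at least $7$, while the at most two indices already in $J_i$ hold at most $6$ of it. For every $j\in J_i$, direct all four arcs between $K_i$ and $K_j$ towards $K_j$. Each color of $K_i$ loses one in-neighbor, and each color of $K_j$ gains one.

Now $|D_a|\le q+3-\omega_i$ for $\gamma_a\in K_i$, which gives $(a)$. A color of $K_i$ has lost $\max\{\omega_i-4,0\}\le\ell_i/2$ in-neighbors, which gives $(b)$. The colors of $K_1$ and $K_q$ have lost none, which gives $(c)$.
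\end{proof}

\begin{theorem}\label{thm:main}
Let $\Delta\ge74$ be even or let $\Delta\ge225$ be odd, and let $G$ be an outerplanar graph with maximum degree at most $\Delta$. Then
$$\chis{G}\le\bigg\lfloor\frac32\Delta\bigg\rfloor+1\,.$$
\end{theorem}

\begin{proof}
Put $m=\lfloor\Delta/2\rfloor+1$, $q=m-4$ and $\sigma=\Delta-2q$. Thus $\sigma=6$ for even $\Delta$ and $\sigma=7$ for odd $\Delta$, and the hypothesis says that
\begin{equation}\label{eq:hyp}
(15-2\sigma)m\ge113.
\end{equation}
We use $\Delta+m$ colors. Every vertex $x$ of $G^+$ will receive a set $A(x)$ of exactly $m$ colors that may not appear at $x$. We start with disjoint sets $A(v_1)$ and $A(v_2)$, and process the vertices in order. Processing $w$ means choosing the sets of its children and coloring the real edges from these children to their earlier neighbors.

We maintain~\eqref{star} for all pairs of colored edges. We also maintain the following bounds for every fan $z_0,\dots,z_l$ of a processed vertex $w$ and all $1\le j\le l$:
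\begin{gather}
s(z_0,z_1)\le8,\qquad s(z_{j-1},z_j)\le\frac{m+13}{2},\label{eq:I1}\\
s(z_{j-1},z_j)+s(z_j,z_{j+1})+s(w,z_j)\le\frac{m+35}{2}.\label{eq:I2}
\end{gather}
In~\eqref{eq:I2}, the second term is omitted if $j=l$, and the third is omitted if $wz_j$ is not real.

Suppose that $w$ is the next vertex to be processed. The colored edges at $w$ are its real edges to earlier vertices and to anchors. Denote them by $wu_1,\dots,wu_\rho$, where $\rho\le4$, and let $c_1,\dots,c_\rho$ be their colors. One of them may be the first edge of the fan of $p_2(w)$ that starts at $w$. The others are accounted for by~\eqref{eq:I2} for $w$ as a child of $p_1(w)$. Hence
\begin{equation}\label{eq:s0}
s_0:=\sum_{i=1}^{\rho}s(w,u_i)\le\frac{m+51}{2}.
\end{equation}

\medskip\noindent\textit{Step 1: the edges along the fans.}
Let $z_0,\dots,z_l$ be a fan of $w$. Apart from $wz_0$, at most two edges at $z_0$ are already colored, namely those to $p_1(z_0)$ and to the successor of $z_0$ in a fan of $p_1(z_0)$. Let $X$ be the set of their colors. We have $s(w,z_0)\le(m+13)/2$, by~\eqref{eq:I1} for that fan, or because $z_0=v_2$. So we can choose three distinct colors
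$$\alpha_0,\alpha_1,\alpha_2\in A(w)\setminus(A(z_0)\cup X).$$
We read their indices modulo $3$, and color $z_jz_{j+1}$ by $\alpha_j$ if this edge is real.

The \textit{request} of $z_1$ is the set $X\cup\{\alpha_2\}$, and the request of $z_j$ for $j\ge2$ is $\{\alpha_{j+1}\}$. The set $A(z_j)$ will avoid $\alpha_{j-1}$ and $\alpha_j$. It will contain the request of $z_j$ unless we declare $z_j$ \textit{exempt}. We will ensure that
\begin{equation}\label{eq:exempt}
\begin{gathered}
\text{$z_1$ and $z_2$ are not exempt, and}\\
\text{$z_{j-1}$ and $z_{j+1}$ are never both exempt.}
\end{gathered}
\end{equation}

This guarantees~\eqref{star} at the vertices of the fan. A pair consisting of $wz_j$ and an edge along the fan satisfies~\eqref{star} because the $\alpha_i$ lie in $A(w)$. The other new pairs at $z_0$ satisfy it because $X\subseteq A(z_1)$. For the pair $z_jz_{j-1},z_jz_{j+1}$ with $j\ge1$, condition~\eqref{eq:exempt} gives $\alpha_{j-1}=\alpha_{j+2}\in A(z_{j+1})$, or else $j\ge2$ and $\alpha_j\in A(z_{j-1})$. It remains to choose the sets, and to secure~\eqref{star} at $w$.

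\medskip\noindent\textit{Step 2: listing the children.}
Give $w$ dummy real children, with empty requests, until its degree is $\Delta$. They are discarded once $w$ has been processed. Let $P$ be the sequence consisting of the children in the first fan in order, then the dummies, and then the children in the second fan in reverse order. A missing fan is treated as empty. Let $L$ be the subsequence of the $\Delta-\rho$ real members of $P$. As $\sigma-\rho\ge2$, we may write
$$L=(u_{\rho+1},\dots,u_{\sigma-1},\ y_1,\dots,y_{2q},\ u_\sigma).$$
We call its members $u_i$ \textit{special} and its members $y_a$ \textit{ordinary}. Real children that are consecutive in a fan are consecutive in $L$. If the vertex $z_1$ of a fan is real, then it is the first or the last member of $L$. If the vertex $z_2$ of a fan is ordinary, then it is $y_1$ or $y_{2q}$.

We exempt exactly one member of each pair $\{y_{2i-1},y_{2i}\}$ with $i<q$, and no other child. Start with $y_2$. In each subsequent pair, take a member that is not at distance two in $P$ from an earlier exempt member. If both members were excluded, the two terms of $P$ immediately before $y_{2i-1}$ would both be exempt. These terms would be $y_{2i-3}$ and $y_{2i-2}$, which form a pair, and this is impossible. Thus~\eqref{eq:exempt} holds.

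\medskip\noindent\textit{Step 3: the special children.}
Color the edges $wu_i$ with $\rho<i\le\sigma$ by distinct colors $c_i\notin A(w)\cup\{c_1,\dots,c_\rho\}$ that lie in no request. Let $K$ be the set of the $2q=2m-8$ colors outside $A(w)\cup\{c_1,\dots,c_\sigma\}$.

We choose $A(u_i)$ for $i=\rho+1,\dots,\sigma$ in turn. Let $B_{\rho+1}$ and $B_\sigma$ be the sets of the anchors of the first and the second fan, respectively, or the empty set if that fan is missing. For the other $i$, let $B_i=A(u_{i-1})$. Put into $A(u_i)$ the request of $u_i$, and every $c_h$ with $h<i$ for which $c_i\notin A(u_h)$. Then fill $A(u_i)$ up to size $m$ with colors of $K$, taking colors outside $B_i$ for as long as possible.

Now~\eqref{star} holds for all pairs $wu_h,wu_i$, and $s(w,u_i)\le3$. Before the filling, at most $7$ colors of $A(u_i)$ lie in $B_i$, because the request of a vertex $z_1$ is disjoint from $A(z_0)$. Also $|K\setminus B_i|\ge m-8$. Therefore
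\begin{equation}\label{eq:special}
|A(u_i)\cap B_i|\le8.
\end{equation}

\medskip\noindent\textit{Step 4: the ordinary children.}
For $\gamma\in K$, let $\Lambda(\gamma)=\{c_i:1\le i\le\sigma,\ \gamma\notin A(u_i)\}$ and $\lambda(\gamma)=|\Lambda(\gamma)|$. Then
$$\sum_{\gamma\in K}\lambda(\gamma)=\sigma(m-8)+\sum_{i=1}^{\sigma}|A(u_i)\setminus K|.$$
In the last sum, the colors of $A(w)$ in $A(u_1),\dots,A(u_\rho)$ contribute $s_0$. The requests contribute at most $\sigma-\rho+4$. Every other contribution has the form $c_h\in A(u_i)$. A pair $\{h,i\}$ gives at most two of these if $h,i\le\rho$, and at most one otherwise. Since $\binom\rho2-\rho\le2$ and $\sigma\in\{6,7\}$, we obtain
\begin{align*}
\sum_{\gamma\in K}\lambda(\gamma)&\le\sigma(m-8)+s_0+\binom\sigma2+\sigma+6\\
&=\sigma m+s_0-15-\sigma\ \le\ 8q-14-\sigma,
\end{align*}
where the last inequality follows from~\eqref{eq:hyp} and~\eqref{eq:s0}.

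Apply Lemma~\ref{lem:orient} with $B=A(u_{\sigma-1})$ and $B'=A(u_\sigma)$, and color $wy_a$ by $\gamma_a$. Complete the orientation to a tournament on $K$ as follows. For $i<q$, direct the arc inside $K_i$ towards the color of the exempt child. Direct the arc inside $K_q$ arbitrarily. For $\gamma_a\in K_i$, put into $A(y_a)$
\begin{itemize}
\item exactly $\ell_i$ of the colors $c_1,\dots,c_\sigma$, including all of $\Lambda(\gamma_a)$;
\item all in-neighbors of $\gamma_a$ in the tournament;
\item the request of $y_a$, which has at most one color, unless $y_a$ is exempt.
\end{itemize}
For $i<q$, no child receives both its request and an in-neighbor from its own pair. So by Lemma~\ref{lem:orient}$(a)$ we have used at most $q+4=m$ colors for every $i$. Fill $A(y_a)$ up to size $m$ with colors outside $A(w)\cup\{\gamma_a\}$.

The first item gives~\eqref{star} for the pairs $wu_h,wy_a$, and the second gives it for the pairs $wy_a,wy_b$. Clearly $s(w,y_a)\le1$. Lemma~\ref{lem:orient}$(b)$ gives $|A(y_a)\cup A(y_{a+1})|\ge2m-10$. Together with Lemma~\ref{lem:orient}$(c)$, this yields
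\begin{equation}\label{eq:ordinary}
s(y_a,y_{a+1})\le10,\qquad s(u_{\sigma-1},y_1)\le\frac{m+13}2,\qquad s(y_{2q},u_\sigma)\le\frac{m+13}2.
\end{equation}
For every real child $z_j$, special or ordinary, all colors of $A(z_j)\cap A(w)$ come from its request. Hence $A(z_j)$ avoids $\alpha_{j-1}$ and $\alpha_j$, as promised.

\medskip\noindent\textit{Step 5: the remaining children.}
We treat the children $z_j$ that are not real in order along each fan. At least $\Delta-m-2\ge m-4$ colors differ from $\alpha_{j-1},\alpha_j$ and lie outside the sets already chosen for $z_{j-1}$ and $z_{j+1}$. Put $m-4$ of them into $A(z_j)$. Add the request of $z_j$, and fill up to size $m$ while avoiding $\alpha_{j-1}$ and $\alpha_j$. In the end, each such child has overlap at most $4$ with each of its neighbors in the fan.

\medskip
Finally, we check the invariants. The bounds~\eqref{eq:I1} follow from~\eqref{eq:special}, \eqref{eq:ordinary} and Step~5. Each child belongs to at most one of the pairs $\{u_{\sigma-1},y_1\}$ and $\{y_{2q},u_\sigma\}$. So the left side of~\eqref{eq:I2} is at most $(m+13)/2+8+3$ for a special child, at most $(m+13)/2+10+1$ for an ordinary child, and at most $8$ for any other child. Thus~\eqref{eq:I2} holds, and the processing of $w$ is complete.

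When all vertices have been processed, every edge of $G$ is colored and~\eqref{star} holds everywhere. By Lemma~\ref{lem:local}, we have a star edge coloring with $\Delta+m=\lfloor3\Delta/2\rfloor+1$ colors.
\end{proof}

Conjecture~\ref{conj} remains open for even $\Delta$ with $4\le\Delta\le72$ and for odd $\Delta$ with $5\le\Delta\le223$. For $\Delta\ge6$ in these ranges, Theorem~\ref{thm:general} exceeds the conjectured bound by one if $\Delta$ is even and by two if $\Delta$ is odd. For $\Delta=5$ it gives $11$ colors. The thresholds in Theorem~\ref{thm:main} can probably be lowered, but the smallest degrees seem to need a different argument.

\end{document}
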